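\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newcommand\E{\mathop{\mathbb{E}}}
\newcommand\U{\mathcal{U}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\Adv{\mathsf{Adv}}
\newcommand\Stab{\mathsf{Stab}}
\newcommand\eps{\varepsilon}

\title{Linearity Testing on Every Slice of the Boolean Cube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We analyze the $q$-query BLR test, $q\ge3$, on the vectors of weight $k$ in $\{0,1\}^n$, in the low soundness regime. So far this was known only for $k=n/2$. We show that a function which passes with probability $(1+\delta)/2$ has correlation $\delta^{O(1)}$ with a linear function times a real polynomial of degree $O(\log(1/\delta))$. This holds for every $k$ when $q$ is even, and for $k\le(1-1/q-\eps)n$ when $q$ is odd. The constants do not depend on $n$, $k$ or $\delta$, and the order of the degree is optimal. We also determine when the polynomial can be removed. If $k/n\to1/2$, at any rate, we obtain the same agreement with an affine function as on the full cube. If $k\to\infty$ and $k/n$ tends to any other value in $[0,1-1/q)$, there need not be any correlation with an affine function. The main tool is a new agreement theorem whose bounds are uniform in the density.
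\end{abstract}

\section{Introduction}
Let $\U_{n,k}$ be the set of vectors in $\{0,1\}^n$ of Hamming weight $k$. For $q\ge3$, the $q$-query version of the test of Blum, Luby and Rubinfeld~\cite{BLR} picks a uniformly random tuple $(x_1,\dots,x_q)\in\U_{n,k}^q$ with $x_1\oplus\dots\oplus x_q=0$. It accepts $f\colon\U_{n,k}\to\{-1,1\}$ if $f(x_1)\cdots f(x_q)=1$. Thus it accepts with probability $(1+\Adv_q(f))/2$, where
\[
\Adv_q(f)=\E[f(x_1)\cdots f(x_q)].
\]
We always assume that such tuples exist. This forces $qk$ to be even, and for odd $q$ it forces $k\le(1-1/q)n$. The linear functions $\chi_\sigma(x)=(-1)^{\sum_{j\in\sigma}x_j}$ are always accepted.

David, Dinur, Goldenberg, Kindler and Shinkar~\cite{DDGKS} showed, for $q=3$ and every even $k\le n/2$, that a function accepted with probability near $1$ is close to a linear function. They left open the low soundness regime, where one only knows that $\Adv_q(f)\ge\delta$. Kalai, Lifshitz, Minzer and Ziegler~\cite{KLMZ} treated $k=n/2$ and $q=4$, obtaining correlation $\Omega(\sqrt\delta)$ with an affine function. Larsen, Mittal, Richelson and Roy~\cite{LMRR} then obtained correlation $\delta^{1/(q-2)}-o(1)$ for all $q\ge3$, again for $k=n/2$. Our main result covers the other slices, including those with $k\ll n$, where the problem is known as direct sum testing.

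\begin{thm}\label{thm:main}
For all $q\ge3$ and $\eps>0$ there is $C$ such that the following holds for all $1\le k\le(1-1/q-\eps)n$ and $0<\delta\le1/2$. If $f\colon\U_{n,k}\to\{-1,1\}$ satisfies $|\Adv_q(f)|\ge\delta$, then there are $\sigma\subseteq[n]$ and a real polynomial $P$ of degree at most $C\log(1/\delta)$ such that
\[
\E_{x\in\U_{n,k}}[P(x)^2]=1\qquad\text{and}\qquad\E_{x\in\U_{n,k}}[f(x)\chi_\sigma(x)P(x)]\ge\delta^C.
\]
\end{thm}

For even $q$ the test is invariant under complementing all queries, so the theorem holds for every $k$ with $C=C(q)$. In particular this applies to the four-query test of~\cite{KLMZ}. For odd $q$, only the boundary case $k=(1-1/q-o(1))n$ is left untreated. No relation between $\delta$ and $n$ is assumed. Theorem~\ref{thm:lower} below shows that $P$ is needed and that its degree is optimal up to the constant $C$.

\subsection{Method}
The proofs in~\cite{KLMZ,LMRR} replace $f$ by a bounded function on the uniform cube. Far from the middle, the slice has exponentially small measure, so we proceed differently. After a random restriction that leaves $\Theta(k)$ coordinates alive, the test becomes the uniform BLR test applied to functions supported on slices. A restriction estimate in the style of Tomas and Stein~\cite{Tomas} then gives a large Fourier coefficient $S$, which depends on the restriction. The difficulty is to glue these local characters into a global one.

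When $k\ll n$, consistency between overlapping restrictions is not enough. For example, the character may depend on the smallest live coordinate. We extract a stronger property from the test: two parts of $S$ can be guessed from two \emph{disjoint} views of the restriction.

Here is the setting. Let $X$ be a random variable that determines disjoint sets $I,F\subseteq[n]$ and a set $S\subseteq I$. Assume that each coordinate independently lies in $I$ with probability $\beta>0$, in $F$ with probability $\beta'$, and otherwise in neither. The set $S$ is an arbitrary function of $X$. Given $X$, form disjoint sets $A,A',B,B'$ by treating the coordinates independently:
\begin{itemize}
\item each $j\in F$ goes to $A'$ or to $B'$, with probability $1/2$ each;
\item each $j\in I$ goes to $A$ or $B$ with probability $1/4$ each, to $A'$ or $B'$ with probability $1/8$ each, and is left unlabelled otherwise.
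\end{itemize}
The two views are $Y=(A,A')$ and $Z=(B,B')$. We write $\oplus$ also for symmetric difference.

\begin{thm}\label{thm:agree}
For every $\gamma>0$ there is $C$ such that the following holds whenever $\beta+\beta'\le1-\gamma$ and $L\ge1$. Let $\mathcal X$ be an event determined by $X$, and suppose that for some maps $s_1,s_2$,
\[
\Pr[\mathcal X,\ S\cap A=s_1(Y),\ S\cap B=s_2(Z)]\ge e^{-L}.
\]
Then there is $\sigma\subseteq[n]$ such that $\Pr[\mathcal X,\ |(S\oplus\sigma)\cap I|\le CL]\ge e^{-CL}$.
\end{thm}

Since $C$ does not depend on $\beta$, this handles dense and sparse slices together.

\subsection{Further results}
\subsubsection{Slices near the middle}
When $k/n$ is close to $1/2$, we remove $P$ and match the bound known for the full cube~\cite{BCHKS}.

\begin{thm}\label{thm:near}
Let $q\ge3$, $1\le k\le n$ and $\eta=|1-2k/n|+1/n$. Every $f\colon\U_{n,k}\to\{-1,1\}$ satisfies
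\[
\Adv_q(f)\le\max_{\sigma\subseteq[n]}\Big(\E_{x\in\U_{n,k}}[f(x)\chi_\sigma(x)]\Big)^{q-2}+O_q(\eta^{1/16}).
\]
\end{thm}

So if $k=(1/2+o(1))n$ and $\Adv_q(f)\ge\delta$, then $f$ agrees with an affine function on a $(1+\delta^{1/(q-2)})/2-o(1)$ fraction of the slice. For odd $q$ the function can be taken linear. The case $k=n/2$ is the theorem of~\cite{LMRR}, here with a polynomial error term. We do not know the best exponent of $\eta$.

\subsubsection{Slices away from the middle}
The range $k=(1/2+o(1))n$ cannot be enlarged.

\begin{thm}\label{thm:lower}
Let $q\ge3$ and $p_0\in[0,1-1/q)\setminus\{1/2\}$. There is $t>0$ such that for every $d\ge1$, if $k\to\infty$ and $k/n\to p_0$, then there are $f\colon\U_{n,k}\to\{-1,1\}$ with $\Adv_q(f)\to t^d$ and
\[
\max_{\sigma,P}\ \E_{x\in\U_{n,k}}[f\chi_\sigma P]\to0,
\]
where $P$ ranges over polynomials of degree less than $d$ with $\E[P^2]=1$.
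\end{thm}

The case $d=1$ shows that on these slices a positive advantage does not imply correlation with an affine function. General $d$ shows that degree $\Omega(\log(1/\delta))$ is necessary in Theorem~\ref{thm:main}.

\subsection{Other related works}
Conclusions of the form ``linear function times low degree polynomial'' come from the work of Bhangale, Khot and Minzer~\cite{BKM3} on the biased cube, extended by Khot and Mittal~\cite{KM}. Those results concern product measures of a fixed bias, and the statement in~\cite{KM} leaves the dependence on $\delta$ unspecified. See~\cite{BKLM} for a related result on direct sums over product spaces. The plan of combining restrictions with an agreement theorem is taken from~\cite{DDGKS,BKM3}. Theorem~\ref{thm:lower} adapts the Gaussian counterexample of~\cite{KM} to the slice.

Theorem~\ref{thm:agree} belongs to the theory of direct product tests with small soundness~\cite{DG,IKW,DL,BKM4}. We borrow from it the ideas of decoding by a conditional majority vote and of passing from local to global structure by small-set expansion. Low degree tests on general slices, for acceptance probability near $1$, are studied in~\cite{ABSSW}.

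\section{Preliminaries}
We identify vectors with sets. Implicit constants may depend on $q$, $\eps$ and $\gamma$. For $u\colon\{0,1\}^\Omega\to\mathbb R$ we write $\widehat u(S)=\E[u\chi_S]$ under the uniform measure, and $\|\widehat u\|_r^r=\sum_S|\widehat u(S)|^r$. We put $e(\theta)=e^{2\pi i\theta}$.

Let $\mu_p$ be the $p$-biased product measure. For a $\theta$-correlated pair $y,y'\sim\mu_p$ we have
\[
\Stab_\theta[G]:=\E[G(y)G(y')]=\sum_d\theta^dW_d[G],
\]
where $W_d[G]$ is the level $d$ weight of $G$ in the $p$-biased Fourier basis. Hypercontractivity~\cite[Chapter 10]{OD} says that for all $p,\theta\in(0,1)$ there is $r\in(1,2)$ such that $\Stab_\theta[G]\le\|G\|_r^2$ in every dimension.

The next fact follows from Stirling's formula and the Chernoff bound.

\begin{fact}\label{fact:stirling}
Consider $N$ independent identical trials with outcomes $0,\dots,t$, where $t=O(1)$ and outcome $0$ has probability $\Omega(1)$. Let $m_i$ be the expected count of outcome $i$. Let $n_i\ge0$ be integers with sum $N$, $|n_i-m_i|=O(1)$ and $n_i=O(m_i)$. Then the counts equal $(n_i)$ with probability $\Theta\big(\prod_{i\ge1}(m_i+1)^{-1/2}\big)$. Also, a binomial variable $V$ of mean $m$ satisfies $\E[(V+1)^{-2}]=O((m+1)^{-2})$.
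\end{fact}

\begin{lemma}\label{lem:TS}
Let $\Omega=\Omega_1\sqcup\Omega_2$, where a part may be empty. Let $u\colon\{0,1\}^\Omega\to[-1,1]$ be supported on $\{x:|x\cap\Omega_1|=k_1,\ |x\cap\Omega_2|=k_2\}$. Then $\|\widehat u\|_{5/2}=O(\kappa)$, where $\kappa=\prod_i(|\Omega_i|+1)^{-1/2}$.
\end{lemma}
\begin{proof}
The indicator $K$ of this set has $\E K=O(\kappa)$. It is the average over $\theta\in[0,1]^2$ of
\[
K_\theta(x)=\prod_ie\big(\theta_i(|x\cap\Omega_i|-k_i)\big).
\]
Convolution with $\widehat{K_\theta}$ has norm $1$ on $\ell^2$. From $\ell^1$ to $\ell^\infty$ its norm is at most $M_\theta=\prod_i\max(|\cos\pi\theta_i|,|\sin\pi\theta_i|)^{|\Omega_i|}$. By the Riesz--Thorin theorem its norm from $\ell^{5/3}$ to $\ell^{5/2}$ is at most $M_\theta^{1/5}$, and $\int M_\theta^{1/5}d\theta=O(\kappa)$. Hence for every real $H$,
\[
\Big(\sum_S\widehat u(S)\widehat H(S)\Big)^2=\E[uH]^2\le\E[K]\,\E[KH^2]=O\big(\kappa^2\|\widehat H\|_{5/3}^2\big).
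\]
The lemma follows by duality.
\end{proof}

\begin{lemma}\label{lem:orth}
Let $p\in[1/3,2/3]$ and let $K$ be the indicator of a slice of $\{0,1\}^N$. Under $\mu_p$ we have $\E K=O(N^{-1/2})$, and $|\E[K\chi_T]|=O\big((|1-2p|+N^{-1/2})N^{-1/2}\big)$ for $T\ne\emptyset,[N]$.
\end{lemma}
\begin{proof}
Expanding $K$ as above gives $|\E[K\chi_T]|\le\int_0^1a(\theta)^{N-|T|}a(\theta+1/2)^{|T|}d\theta$, where $a(\theta)=|1-p+pe(\theta)|$. This bound is convex in $|T|$ and invariant under $|T|\mapsto N-|T|$. So it suffices to estimate it for $|T|\le1$. There we use $a(\theta)\le\exp(-\Omega(\sin^2\pi\theta))$ and $a(\theta+1/2)\le|1-2p|+|\sin\pi\theta|$.
\end{proof}

The space $L^2(\U_{n,k})$ is the orthogonal sum of spaces $V_d$ for $0\le d\le\min(k,n-k)$. Here $V_d$ is spanned by the products $\prod_{l=1}^d(x_{i_l}-x_{j_l})$ with $2d$ distinct indices; see~\cite{Filmus}. Let $f^{=d}$ be the projection of $f$ to $V_d$.

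\begin{lemma}\label{lem:noise}
Let $p=k/n$ and $\theta\in[0,1]$, and assume $\gamma\le(1-\theta)(1-p)\le1-\gamma$. For $f\colon\U_{n,k}\to\mathbb R$ let $\phi=\sqrt k\,f1_{\U_{n,k}}$. Then under $\mu_p$,
\[
\Stab_\theta[\phi]=O\Big(\sum_d\theta^d\sqrt{d+1}\,\|f^{=d}\|_2^2\Big).
\]
\end{lemma}
\begin{proof}
Let $P=\prod_{l\le d}(y_{2l-1}-y_{2l})$. For $y\in\U_{n,k}$ we have
\[
\E[P(y')1_{|y'|=k}\mid y]=\theta^d\pi_dP(y),
\]
where $\pi_d$ is the probability that noise preserves the weight of a vector in $\U_{n-2d,k-d}$. Each of the $k-d$ ones of such a vector flips independently with probability $(1-\theta)(1-p)$. So $\pi_d=O((k-d+1)^{-1/2})=O(\sqrt{(d+1)/k})$. Finally,
\[
\Stab_\theta[\phi]=k\,\mu_p(\U_{n,k})\sum_d\theta^d\pi_d\|f^{=d}\|_2^2,\qquad\mu_p(\U_{n,k})=O(k^{-1/2}).\qedhere
\]
\end{proof}

\paragraph{The test as a conditioned product measure.}
View the queries as the rows of a $q\times n$ matrix. Let $\pi$ be the distribution on even weight vectors $v\in\{0,1\}^q$ with $\pi(v)\propto\lambda^{|v|}$, where $\lambda$ is chosen so that each bit has mean $p=k/n$. This mean increases from $0$ to at least $1-1/q$ as $\lambda$ goes from $0$ to $\infty$. Hence for $p\le1-1/q-\eps$ we have $\lambda=O(1)$, $\pi(v)=\Theta(\lambda^{|v|})$ and $\lambda^2=\Theta(p)$.

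\begin{lemma}\label{lem:model}
The test distribution is $\pi^{\otimes n}$ conditioned on all rows having weight $k$. If $p\le1-1/q-\eps$ and $k$ exceeds a constant, this event has probability at least $k^{-O(1)}$.
\end{lemma}
\begin{proof}
All matrices in the event have $qk$ ones, so they are equally likely. For the bound, take $\lfloor n\pi(v)\rfloor$ columns of each type $v\ne0$. The row weights then miss $k$ by a bounded integer vector with even sum. Since $q\ge3$, this vector is a bounded integer combination of vectors of weight two. Those types have counts $\Theta(k)$, so we can correct the row weights by changing these counts by $O(1)$. Now apply Fact~\ref{fact:stirling}.
\end{proof}

\section{Proof of Theorem~\ref{thm:agree}}
Write $\PP$ for the underlying probability measure. We condition on events of probability at least $e^{-L}$. Such a conditioning $\QQ$ has relative entropy $D(\QQ\|\PP)\le L$.

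\subsection{Auxiliary Tools}
The first lemma says that random sampling still estimates the size of a set after conditioning.

\begin{lemma}\label{lem:sample}
Let $D(\QQ\|\PP)\le L$ and let $\Delta,R$ be random sets. Suppose that under $\PP$, given some variable that determines $\Delta$, the elements of $\Delta$ belong to $R$ independently.
\begin{enumerate}
\item If each does so with probability at least $\theta$, then $\theta\E_\QQ|\Delta|\le2\E_\QQ|\Delta\cap R|+2L$.
\item If each does so with probability at most $\theta$, then $\E_\QQ|\Delta\cap R|\le2\theta\E_\QQ|\Delta|+L$.
\end{enumerate}
\end{lemma}
\begin{proof}
Use $\E_\QQ G\le L+\log\E_\PP e^G$, with $G=\frac\theta2|\Delta|-|\Delta\cap R|$ and with $G=|\Delta\cap R|-2\theta|\Delta|$ respectively. In both cases $\E_\PP e^G\le1$.
\end{proof}

Next, if $S$ can be guessed on a random part of a set, then it can be guessed on the whole set.

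\begin{lemma}\label{lem:predict}
Let $V$ be a random variable that determines a set $W\subseteq I$. Suppose that under $\PP$, given $(X,V)$, the set $R$ contains each element of $W$ independently with probability $\theta$. Let $D(\QQ\|\PP)\le L$, and suppose that $\E_\QQ|(S\cap R)\oplus s(V,R)|\le L$ for some map $s$. Then there is a map $M$ with $M(V,R)\subseteq W$ and
\[
\E_\QQ|(S\cap W)\oplus M(V,R)|=O(L/\theta).
\]
\end{lemma}
\begin{proof}
Let $M(V,R)$ consist of the $j\in W$ with $\QQ[j\in S\mid V,R]>1/2$. Sample $(V,R)$, and then two conditionally independent copies $X,X'$, with sets $S,S'$. Doing so under $\QQ$ and under $\PP$ gives measures $\widetilde\QQ$ and $\widetilde\PP$. By the chain rule, $D(\widetilde\QQ\|\widetilde\PP)\le2L$.

Put $\Delta=(S\oplus S')\cap W$. The triangle inequality gives $\E_{\widetilde\QQ}|\Delta\cap R|\le2L$. Under $\widetilde\PP$, given $(V,X,X')$, the set $R$ is still a $\theta$-sample of $W$. So Lemma~\ref{lem:sample} gives $\E_{\widetilde\QQ}|\Delta|=O(L/\theta)$. Since $\min(t,1-t)\le2t(1-t)$ on $[0,1]$, the expected number of errors of $M$ is at most $\E_{\widetilde\QQ}|\Delta|$.
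\end{proof}

Call two labelled random sets $(Y,Z)$ a \emph{disjoint pair} if they are sampled as follows. Each coordinate independently joins $Y$ with probability $\omega$, joins $Z$ with probability $\omega$, and otherwise joins neither, where $2\omega\le1-\gamma$. Then each chosen coordinate independently receives a label.

\begin{lemma}\label{lem:cluster}
There is $C=C(\gamma)\ge1$ with the following property. Let $(Y,Z)$ be a disjoint pair, let $\sigma_Y$ and $\sigma_Z$ be subsets of $[n]$ determined by $Y$ and by $Z$, and let $\mathcal E$ be any event. Then for every $\theta>0$,
\[
\max_\sigma\E\big[1_{\mathcal E}e^{-\theta|\sigma_Y\oplus\sigma|}\big]\ge\E\big[1_{\mathcal E}e^{-\theta|\sigma_Y\oplus\sigma_Z|}\big]^C.
\]
\end{lemma}
\begin{proof}
We can generate $Y$ and $Z$ by independently thinning and labelling disjoint sets $\xi_1,\xi_2$, each of density $\omega_0=(1-\gamma)/2$. In each coordinate, $\xi_1$ and $\xi_2$ have correlation $-\theta_0$, where $\theta_0=\omega_0/(1-\omega_0)<1$. By Cauchy--Schwarz in the Fourier basis and hypercontractivity, there is $r=r(\gamma)<2$ with
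\[
\E[G_1(\xi_1)G_2(\xi_2)]\le\sqrt{\Stab_{\theta_0}[G_1]\Stab_{\theta_0}[G_2]}\le\|G_1\|_r\|G_2\|_r.
\]
Applying this to conditional probabilities gives, for all families $\mathcal Y$ and $\mathcal Z$,
\begin{equation}\label{eq:sse}
\Pr[Y\in\mathcal Y,\ Z\in\mathcal Z]\le\big(\Pr[Y\in\mathcal Y]\Pr[Z\in\mathcal Z]\big)^{1/r}.
\end{equation}

Fix $R\subseteq[n]$, and for $\tau\subseteq R$ put $t_\tau=\Pr[\mathcal E,\ \sigma_Y\cap R=\sigma_Z\cap R=\tau]$. By~\eqref{eq:sse} and Cauchy--Schwarz, $\sum_\tau t_\tau^{r/2}\le1$. Hence $\sum_\tau t_\tau\le(\max_\tau t_\tau)^{1-r/2}$. With $C=2/(1-r/2)$ and an independent copy $Y'$ of $Y$, we get
\[
\Big(\sum_\tau t_\tau\Big)^C\le\sum_\tau t_\tau^2\le\Pr[\mathcal E,\ \sigma_Y\cap R=\sigma_{Y'}\cap R].
\]
Now average over a random $R$ that misses each coordinate independently with probability $e^{-\theta}$. Apply Jensen's inequality on the left, and fix the best $\sigma=\sigma_{Y'}$ on the right.
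\end{proof}

We will use this lemma as follows. If $\Pr[\mathcal E]\ge e^{-O(L)}$ and $\theta|\sigma_Y\oplus\sigma_Z|=O(L)$ on $\mathcal E$, then for some fixed $\sigma$ we have $\theta|\sigma_Y\oplus\sigma|=O(L)$ on a subevent of probability $e^{-O(L)}$.

\subsection{The Main Argument}
We may assume $\gamma\le1/2$. Distribute the unlabelled elements of $I$ independently and uniformly among five sets $W_1,W_2,D_0,D_1,D_2$. Given $X$, an element of $I$ lies in each of them with probability $1/20$. We first replace $Y$ and $Z$ by the simpler views $W_1$ and $W_2$.

\begin{claim}\label{claim:small}
There are maps $t_1,t_2$ and a constant $C$ such that the following event $\mathcal G$ has probability $e^{-O(L)}$: the event $\mathcal X$ holds, and $|(S\cap W_i)\oplus t_i(W_i)|\le CL$ for $i=1,2$.
\end{claim}
\begin{proof}
Let $\mathcal E$ be the event in the hypothesis of the theorem, and let $\QQ=\PP(\cdot\mid\mathcal E)$. Apply Lemma~\ref{lem:predict} with $W=A\cup W_1$, $V=(W,A')$, $R=A$ and $\theta=5/6$. Intersecting the resulting guess with $W_1$ gives a set $M(Y,W_1)$ whose expected distance from $S\cap W_1$ is $O(L)$. In the same way we obtain a set $M'(Z,W_1)$. By Markov's inequality, both distances are $O(L)$ on a subevent of $\mathcal E$ of probability at least $e^{-L}/2$.

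Given $W_1$, the pair $(Y,Z)$ is a disjoint pair on $[n]\setminus W_1$. Apply Lemma~\ref{lem:cluster} with $\theta=1$ for each value of $W_1$, and average using Jensen's inequality. This gives sets $t_1(W_1)$ and an event $\mathcal E_1\subseteq\mathcal E$ of probability $e^{-O(L)}$ on which $|M(Y,W_1)\oplus t_1(W_1)|=O(L)$ and $|(S\cap W_1)\oplus M(Y,W_1)|=O(L)$. Repeat the argument with $\mathcal E_1$ and $W_2$ in place of $\mathcal E$ and $W_1$.
\end{proof}

From now on $\QQ=\PP(\cdot\mid\mathcal G)$ and $Y_i=(W_i,D_i)$. Note that $\mathcal G$ depends only on $(X,W_1,W_2)$.

\begin{claim}\label{claim:local}
For $i=1,2$ there is a set $\sigma_i\subseteq[n]$, determined by $Y_i$, with $\E_\QQ|(S\oplus\sigma_i)\cap I|=O(L)$.
\end{claim}
\begin{proof}
Apply Lemma~\ref{lem:predict} with $V=W=W_i\cup D_i$, $R=W_i$ and $\theta=1/2$. We get a guess $M(W_i,D_i)$ for $S\cap W$ with $O(L)$ expected errors. Let $\sigma_i$ agree with this guess on $W$. For $j\notin W$, put $j\in\sigma_i$ if and only if $j\in M(W_i,D_i\cup\{j\})$.

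Moving $j$ from $D_0$ to $D_i$ changes neither the $\PP$-probability of an outcome nor $(X,W_1,W_2)$. So it preserves the $\QQ$-probability, and
\[
\QQ[j\in D_0\cap(S\oplus\sigma_i)]=\QQ[j\in D_i\cap(S\oplus\sigma_i)].
\]
Summing over $j$ gives $\E_\QQ|(S\oplus\sigma_i)\cap D_0|=O(L)$. Under $\PP$, given $(X,Y_i)$, the set $D_0$ is a $\frac1{18}$-sample of $I\setminus W$. By Lemma~\ref{lem:sample}, the expected number of errors on $I\setminus W$ is also $O(L)$.
\end{proof}

Claim~\ref{claim:local} gives $\E_\QQ|(\sigma_1\oplus\sigma_2)\cap I|=O(L)$. Under $\PP$, given $(Y_1,Y_2)$, the coordinates lie in $I$ independently with probability at least $4\beta/5$. So Lemma~\ref{lem:sample} gives $\beta\E_\QQ|\sigma_1\oplus\sigma_2|=O(L)$.

Now use Markov's inequality, and then Lemma~\ref{lem:cluster} for the disjoint pair $(Y_1,Y_2)$ with $\theta=\beta$. We obtain a fixed set $\sigma$ and an event $\mathcal G'\subseteq\mathcal G$ of probability $e^{-O(L)}$ on which
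\[
|(S\oplus\sigma_1)\cap I|=O(L)\qquad\text{and}\qquad\beta|\sigma_1\oplus\sigma|=O(L).
\]
Let $\QQ'=\PP(\cdot\mid\mathcal G')$. Under $\PP$, given $Y_1$, the coordinates lie in $D_0$ independently with probability at most $\beta$. The second part of Lemma~\ref{lem:sample} gives $\E_{\QQ'}|(\sigma_1\oplus\sigma)\cap D_0|=O(L)$, and therefore $\E_{\QQ'}|(S\oplus\sigma)\cap D_0|=O(L)$. Given $X$, the set $D_0$ is a $\frac1{20}$-sample of $I$, so the first part gives $\E_{\QQ'}|(S\oplus\sigma)\cap I|=O(L)$. Markov's inequality completes the proof of Theorem~\ref{thm:agree}.\qed

\section{Applications}
\subsection{Proof of Theorem~\ref{thm:main}}
Every function on $\U_{n,k}$ has degree at most $k$. So if $k\le C_0\log(1/\delta)$ we take $\sigma=\emptyset$ and $P=f$. We may thus assume $k>C_0\log(1/\delta)$ for a large constant $C_0$. Errors of size $k^{O(1)}e^{-\Omega(k)}$ are then negligible compared with $\delta^2$. As $\delta\le1/2$, the notation $\delta^{O(1)}$ absorbs constant factors.

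For an integer $h$, let $(y,z)$ be a uniform pair in $\U_{n,k}^2$ with $|y\setminus z|=h$. Define $g\colon\U_{n,2h}\to[-1,1]$ by
\[
g(x)=\E[f(y)f(z)\mid y\oplus z=x].
\]

\begin{claim}\label{claim:h}
For some $\gamma=\gamma(q,\eps)>0$ there is $h$ with $h\ge\gamma k$, $k-h\ge\gamma k$, $n-k-h\ge\gamma n$ and $\E|g|\ge\delta/2$.
\end{claim}
\begin{proof}
In the test, put $h=|x_1\setminus x_2|$. The patterns $10$, $11$ and $00$ occur $h$, $k-h$ and $n-k-h$ times in the first two rows. Under $\pi$ they have probabilities $\Omega(p)$, $\Omega(p)$ and $\Omega(1)$. By the Chernoff bound and Lemma~\ref{lem:model}, the three inequalities fail with probability at most $k^{O(1)}e^{-\Omega(k)}\le\delta/2$. Given $x_1\oplus x_2$, the pair $(x_1,x_2)$ is independent of the other queries. Hence $|\Adv_q(f)|$ is at most the average of $\E|g|$ over $h$, and the claim follows.
\end{proof}

Fix this $h$, and put $\alpha=h/n$ and $\beta=\gamma k/n$. Sample $x,y,z\in\{0,1\}^n$ with independent columns $(x_j,y_j,z_j)$, equal to $110$, $101$, $011$, $000$ with probabilities $\alpha$, $\alpha$, $(k-h)/n$, $(n-k-h)/n$. Each of these is at least $\beta$, so we can sample in two stages. First choose a restriction $X$, in which each column is independently \emph{live} with probability $\beta$ and is otherwise fixed according to a suitable distribution. Then fill each live column uniformly with one of the four patterns.

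Let $I$ be the set of live coordinates, and $F$ the set of fixed coordinates with $x_j=1$. A coordinate is outside $I\cup F$ with probability at least $3\gamma/4$, as Theorem~\ref{thm:agree} requires. Put $\psi=\sqrt k\,g1_{\U_{n,2h}}$ and $\phi=\sqrt k\,f1_{\U_{n,k}}$. Let $\psi_X,\phi_X,\phi'_X$ be the functions on $\{0,1\}^I$ obtained by restricting $\psi(x),\phi(y),\phi(z)$.

\begin{claim}\label{claim:heavy}
There are sets $S=S(X)\subseteq I$ and an event $\mathcal X$ of probability at least $\delta^{O(1)}$ on which $|\widehat{\psi_X}(S)|$ and $|\widehat{\phi_X}(S)|$ are at least $\delta^{O(1)}$.
\end{claim}
\begin{proof}
By Fact~\ref{fact:stirling}, the event $|x|=2h$, $|y|=|z|=k$ has probability $\Theta(k^{-3/2})$. Therefore
\[
\E_X\sum_{S\subseteq I}\widehat{\psi_X}(S)\widehat{\phi_X}(S)\widehat{\phi'_X}(S)=\E[\psi(x)\phi(y)\phi(z)]=\Theta(\E[g^2])=\Omega(\delta^2).
\]
Restrictions with $|I|<\gamma k/2$ contribute at most $k^{3/2}e^{-\Omega(k)}$. For the others, all three Fourier transforms have $\ell^{5/2}$ norm $O(1)$ by Lemma~\ref{lem:TS}. By H\"older's inequality the inner sum is then $O(M^{1/6})$, where $M=O(1)$ is the largest absolute value of a term. So $M\ge\delta^{O(1)}$ with probability at least $\delta^{O(1)}$. Let $S$ index the largest term.
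\end{proof}

\begin{claim}\label{claim:views}
The hypothesis of Theorem~\ref{thm:agree} holds for this $\mathcal X$ and $S$, with $L=O(\log(1/\delta))$.
\end{claim}
\begin{proof}
Let $w(X)$ be the sign of $\widehat{\psi_X}(S)$ on $\mathcal X$, and $0$ elsewhere. Put $H(x)=\E[w(X)\chi_S(x)\mid x]$. Then $\E[H\psi]\ge\delta^{O(1)}$. Since $\Pr[|x|=2h]=\Theta(k^{-1/2})$, this gives
\begin{equation}\label{eq:Hg}
\E_{x\in\U_{n,2h}}[H(x)g(x)]\ge\delta^{O(1)}.
\end{equation}

We now write $g$ as an average of products. Let $m=\lfloor\alpha(k-h)/(1-2\alpha)\rfloor$ and $\ell=k-h+2m$. Then
\[
m\le\alpha\ell<m+1,\qquad n-\ell\ge\frac{n-k-h}{1-2\alpha}\ge\gamma n.
\]
Choose a uniform set $c$ of size $\ell$. Then choose a uniform pair of disjoint sets $a,b$ from
\[
\mathcal S_c=\{a:\ |a\cap c|=m,\ |a\setminus c|=h-m\}.
\]
The sets $a\oplus c$ and $b\oplus c$ have size $k$ and are at distance $2h$. By symmetry they form a uniform such pair. So by~\eqref{eq:Hg} we can fix $c$ with $\E[H(a\oplus b)f(a\oplus c)f(b\oplus c)]\ge\delta^{O(1)}$. Define $u(a)=f(a\oplus c)$ for $a\in\mathcal S_c$, and $u(a)=0$ otherwise.

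Next we change the distribution of $(a,b)$. Sample $X$ and the sets $A,A',B,B'$ of Theorem~\ref{thm:agree}. Let $a$ be the union of $A'$ with a uniform subset of $A$, and define $b$ likewise from $B'$ and $B$. Then $(X,a\oplus b)$ is distributed as $(X,x)$, and given these, $(a,b)$ is a uniform split of $a\oplus b$. In particular, each coordinate independently lies in $a$ with probability $\alpha$ and in $b$ with probability $\alpha$.

By Fact~\ref{fact:stirling}, applied inside and outside $c$, we have $\Pr[a,b\in\mathcal S_c]=\Theta(1/((m+1)k))$. Conditioned on this event, $(a,b)$ has its previous distribution. Hence
\[
\E[w(X)\chi_S(a\oplus b)u(a)u(b)]=\E[H(a\oplus b)u(a)u(b)]\ge\frac{\delta^{O(1)}}{(m+1)k}.
\]
Let $u_Y(t)=u(A'\cup t)$ for $t\subseteq A$, and define $u_Z$ likewise. Averaging first over the subsets of $A$ and $B$ gives
\begin{equation}\label{eq:prod}
(m+1)k\,\E\big[1_{\mathcal X}\,|\widehat{u_Y}(S\cap A)|\,|\widehat{u_Z}(S\cap B)|\big]\ge\delta^{O(1)}.
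\end{equation}

Lemma~\ref{lem:TS} applies to $u_Y$ with the parts $A\cap c$ and $A\setminus c$. Their sizes are independent binomials with means $\Omega(m)$ and $\Omega(k)$. By Fact~\ref{fact:stirling}, $\E\|\widehat{u_Y}\|_{5/2}^4=O(((m+1)k)^{-2})$, and the same holds for $Z$. So
\[
\Xi=(m+1)k\,\|\widehat{u_Y}\|_{5/2}\|\widehat{u_Z}\|_{5/2}
\]
satisfies $\E[\Xi^2]=O(1)$.

Choose $s_1(Y)=s$ with probability proportional to $|\widehat{u_Y}(s)|^{5/2}$, arbitrarily if $u_Y=0$. Choose $s_2(Z)$ in the same way, with all choices independent. H\"older's inequality bounds the left side of~\eqref{eq:prod} by
\[
\E[\Xi^{5/3}]^{3/5}\,\Pr[\mathcal X,\ S\cap A=s_1(Y),\ S\cap B=s_2(Z)]^{2/5}.
\]
So this probability is at least $\delta^{O(1)}$ for some fixed choice of $s_1$ and $s_2$.
\end{proof}

Let $\sigma$ be given by Theorem~\ref{thm:agree}, and put $\varphi=\phi\chi_\sigma$. With probability at least $\delta^{O(1)}$, the restriction $\varphi_X$ of $\varphi(y)$ has a Fourier coefficient of absolute value at least $\delta^{O(1)}$ on the set $(S\oplus\sigma)\cap I$, and this set has size $O(\log(1/\delta))$. Hence
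\[
\E_X\sum_{T\subseteq I}2^{-|T|}\widehat{\varphi_X}(T)^2\ge\delta^{O(1)}.
\]
The left side equals $\E[\varphi(y)\varphi(y')]$, where $y'$ is obtained from $y$ by flipping each live bit with probability $1/4$. Since $\Pr[y_j=1,\,y'_j=0]=\beta/8$, this is $\Stab_\theta[\varphi]$ under $\mu_p$, with $(1-\theta)(1-p)=\gamma/8$. Lemma~\ref{lem:noise} gives
\[
\sum_d\theta^d\sqrt{d+1}\,\|(f\chi_\sigma)^{=d}\|_2^2\ge\delta^{O(1)}.
\]
As $\theta\le1-\gamma/8$, the terms with $d>C\log(1/\delta)$ contribute at most half of this lower bound when $C$ is large. So the projection of $f\chi_\sigma$ to degrees at most $C\log(1/\delta)$ has norm at least $\delta^{O(1)}$. Normalizing it gives $P$.\qed

\subsection{Proof of Theorem~\ref{thm:near}}
Put $\Phi(\sigma)=\E_{\U_{n,k}}[f\chi_\sigma]$. The average of $\Phi$ over $\sigma$ is zero, so the maximum in the theorem is nonnegative, and we may assume that $\eta$ is small. Let $\nu=1_{\U_{n,k}}/\mu_p(\U_{n,k})$ and $\phi=f\nu$. By Lemma~\ref{lem:model}, with expectations under $\pi^{\otimes n}$,
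\begin{equation}\label{eq:ratio}
\Adv_q(f)=\E\Big[\prod_i\phi(x_i)\Big]\Big/\E\Big[\prod_i\nu(x_i)\Big].
\end{equation}

Here $\lambda=1+O(\eta)$. So for some $\tau=\Theta(\eta)$ we can sample $\pi$ by making a column live, meaning uniform among even weight vectors, with probability $1-\tau$, and fixing it otherwise. Let $I$ be the live set and $R_i$ the restriction induced on $x_i$. The pairs $(x_i,R_i)$ are identically distributed, and we write $(x,R)$ for one of them. Let $\phi_R$ be the restricted function.

Let $x,x'$ be conditionally independent given $R$. Given $x$, or given $(x,x')$, each coordinate is outside $I$ with probability $O(\tau)$. The pair $(x,x')$ is $\theta$-correlated for some $0\le\theta\le\tau$. Therefore, for every $G$,
\begin{equation}\label{eq:var}
\mathrm{Var}\big(\E[G\mid R]\big)=\sum_{d\ge1}\theta^dW_d[G]\le2\tau\,\Stab_{1/2}[G]\le2\tau\E[G^2].
\end{equation}
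By Lemma~\ref{lem:noise}, $\Stab_{1/2}[\phi\chi_\sigma]=O(1)$. So for every $\sigma$,
\begin{equation}\label{eq:conc}
\E[\phi\chi_\sigma\mid R]=\chi_\sigma(x\setminus I)\,\widehat{\phi_R}(\sigma\cap I)\quad\text{has mean $\Phi(\sigma)$ and variance $O(\tau)$.}
\end{equation}

Let $\xi=\eta^{1/8}$ and $\mathcal L=\{\sigma:|\Phi(\sigma)|\ge\xi\}$. This family is closed under complements. By Lemma~\ref{lem:orth}, characters that are neither equal nor complementary have inner product $O(\eta^{1/2})$ on the slice. Take one set from each complementary pair in $\mathcal L$. Their Gram matrix has norm at most $1+O(|\mathcal L|\eta^{1/2})$, so $\sum_{\sigma\in\mathcal L}\Phi(\sigma)^2\le2+O(|\mathcal L|\eta^{1/2})$. It follows that
\begin{equation}\label{eq:bessel}
|\mathcal L|=O(\xi^{-2}),\qquad\sum_{\sigma\in\mathcal L}\Phi(\sigma)^2\le2+O(\eta^{1/4}).
\end{equation}

\begin{claim}\label{claim:bad}
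Let $\mathcal B$ be the event that some $S\subseteq I$ with $|\widehat{\phi_R}(S)|\ge2\xi$ is not of the form $\sigma\cap I$ with $\sigma\in\mathcal L$. Then $\Pr[\mathcal B]=O(\eta^{1/16})$.
\end{claim}
\begin{proof}
For $R\in\mathcal B$ choose such a set $S$. Since $\phi_R$ is supported on a slice, $I\setminus S$ is also such a set. We replace $S$ by it with probability $1/2$, and regard this coin as part of $R$. Write $R\prec\sigma$ if $R\in\mathcal B$ and $S=\sigma\cap I$. Write $R\sim R'$ if both lie in $\mathcal B$ and $S,S'$ agree on $I\cap I'$. By~\eqref{eq:conc} and Chebyshev's inequality,
\begin{equation}\label{eq:each}
\Pr[R\prec\sigma]=O(\tau/\xi^2)\qquad\text{for every }\sigma.
\end{equation}

Let $R,R'$ be conditionally independent given $x$. Let $w(R)$ be the sign of $\widehat{\phi_R}(S)$ on $\mathcal B$, and $0$ elsewhere. By Cauchy--Schwarz,
\[
(2\xi\Pr[\mathcal B])^2\le\E[\phi(x)w(R)\chi_S(x)]^2\le\E[\nu(x)w(R)w(R')\chi_{S\oplus S'}(x)].
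\]
Given $(R,R')$, the vector $x$ is fixed outside $I\cap I'$ and has distribution $\mu_{1-p}$ on it. Also, $|I\cap I'|\ge n/2$ except with probability $e^{-\Omega(n)}$. By Lemma~\ref{lem:orth}, the conditional expectation is then $O(1)$, and it is $O(\eta^{1/2})$ unless $S$ and $S'$ are equal or complementary on $I\cap I'$. Because of the coins, these two cases are equally likely. Thus
\begin{equation}\label{eq:low}
\xi^2\Pr[\mathcal B]^2=O\big(\Pr[R\sim R']+\eta^{1/2}\big).
\end{equation}

To bound $\Pr[R\sim R']$, condition on $x$ and split $\mathcal B$ into parts as follows. Suppose that for some current part and some $j$, the subsets $\{j\in S\}$ and $\{j\in I\setminus S\}$ of the part both have probability at least $\sqrt\tau$. Replace the part by these two subsets, discarding its members with $j\notin I$. The process stops after at most $\tau^{-1/2}$ splits, so the discarded probability is $O(\sqrt\tau)$. Members of different parts are never related by $\sim$.

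In a final part, let $\sigma$ take the majority value at each coordinate. A member $R\not\prec\sigma$ takes the minority value at some coordinate. So the members of the part related to it have probability at most $\sqrt\tau+O(\tau)$. Summing over the parts gives
\[
\Pr[R\sim R'\mid x]\le\max_\sigma\Pr[R\prec\sigma\mid x]+O(\sqrt\tau).
\]

Let $\sigma^x$ attain this maximum, and let $x,x'$ be conditionally independent given $R$. If $\sigma^x\ne\sigma^{x'}$, then $R\prec\sigma^x$ and $R\prec\sigma^{x'}$ can both hold only if the first coordinate where these sets differ is outside $I$. This has probability $O(\tau)$. With $p_\sigma=\Pr[\sigma^x=\sigma]$, Cauchy--Schwarz, \eqref{eq:var} and~\eqref{eq:each} give
\begin{align*}
\Pr[R\prec\sigma^x]^2&\le O(\tau)+\sum_\sigma\E\big[1_{R\prec\sigma}\Pr[\sigma^x=\sigma\mid R]^2\big]\\
&\le O(\tau)+\sum_\sigma\big(2p_\sigma^2\Pr[R\prec\sigma]+4\tau p_\sigma\big)=O(\tau/\xi^2).
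\end{align*}
So $\Pr[R\sim R']=O(\sqrt\tau/\xi)$. By~\eqref{eq:low}, $\Pr[\mathcal B]^2=O(\eta^{1/2}\xi^{-3})=O(\eta^{1/8})$.
\end{proof}

The numerator in~\eqref{eq:ratio} is the expectation of $\sum_{S\subseteq I}\prod_i\widehat{\phi_{R_i}}(S)$. Restrictions with $|I|<n/2$ contribute $e^{-\Omega(n)}n^{O(1)}$. For the others, $\|\widehat{\phi_{R_i}}\|_{5/2}=O(1)$ by Lemma~\ref{lem:TS}, so the sum is $O(1)$.

Except with probability $O(\eta^{1/16}+\tau|\mathcal L|^2)=O(\eta^{1/16})$, we have $R_1\notin\mathcal B$ and the sets $\sigma\cap I$, $\sigma\in\mathcal L$, are distinct. In that case all other $S$ contribute $O(\xi^{1/2})$ in total, by H\"older's inequality. Since $\prod_i\chi_\sigma(x_i\setminus I)=1$, equation~\eqref{eq:conc} shows that the term of $\sigma\cap I$ differs from $\Phi(\sigma)^q$ by $O(\sqrt\tau)$ in expected absolute value. Using~\eqref{eq:bessel}, we conclude that
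\[
\E\Big[\prod_i\phi(x_i)\Big]=\sum_{\sigma\in\mathcal L}\Phi(\sigma)^q+O(\eta^{1/16}).
\]
For $f=1$ we have $\mathcal L=\{\emptyset,[n]\}$ and $qk$ is even, so the denominator in~\eqref{eq:ratio} is $2+O(\eta^{1/16})$. The theorem now follows from~\eqref{eq:bessel}.\qed

\subsection{Proof of Theorem~\ref{thm:lower}}
Put $s=(1-\lambda)/(1+\lambda)$. Under $\pi$, the expectation of $(-1)^{v_1+\dots+v_l}$ is $(s^l+s^{q-l})/(1+s^q)$. Hence two distinct bits have correlation
\[
\frac{s^{q-2}}{1+s^2+\dots+s^{2q-4}}.
\]
As $k/n\to p_0$, the parameter $s$ tends to a nonzero limit in $(-1,1]$. So the correlation tends to some $\kappa\ne0$ with $-1/(q-1)<\kappa\le1/(q-1)$. Let $\Gamma_1,\dots,\Gamma_q$ be standard Gaussians with pairwise correlation $\kappa$. They have a joint density.

\begin{claim}
There is $\zeta\colon\mathbb R\to\{-1,1\}$ with finitely many jumps such that $\E[\zeta(\Gamma_1)]=0$ and $t:=\E[\prod_l\zeta(\Gamma_l)]>0$.
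\end{claim}
\begin{proof}
By Wick's formula, $\E\prod_l(\Gamma_l^2-1)$ is a positive multiple of $\kappa^q$. So one of the functions $\pm(u^2-1)$ satisfies the two conditions on expectations. After truncating, centering and scaling, so does some $\zeta_0\colon\mathbb R\to[-1,1]$.

Partition $\mathbb R$ into finitely many intervals. On each, replace $\zeta_0$ by a $\pm1$-valued function with at most one jump and the same Gaussian integral. As the partition is refined, these functions converge weak-$*$ to $\zeta_0$. Since the $\Gamma_l$ have a joint density, the expectation of the product converges as well.
\end{proof}

Fix matchings $\mathcal M_1,\dots,\mathcal M_d$ on disjoint subsets of $[n]$, each consisting of $\lfloor n/2d\rfloor$ ordered pairs. Let $N=2p(1-p)\lfloor n/2d\rfloor=\Theta(k)$, and define
\[
G_i(x)=N^{-1/2}\sum_{(j,j')\in\mathcal M_i}(x_j-x_{j'}),\qquad f(x)=\prod_{i=1}^d\zeta(G_i(x)).
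\]

Swapping a matched pair of columns preserves the test distribution. Given the orbit of the query matrix under these swaps, $(G_i(x_l))_{i,l}$ is a sum of independent symmetric vectors of norm $O(N^{-1/2})$. Its conditional covariance has one block for each $i$. By the Chernoff bound and Lemma~\ref{lem:model}, each block is within $k^{-1/4}$ of the correlation matrix of $\pi$ with probability $1-o(1)$. By the central limit theorem, $(G_i(x_l))_{i,l}$ converges to $d$ independent copies of $(\Gamma_l)_l$. Hence $\Adv_q(f)\to t^d$.

Now condition on the orbit of a single $x\in\U_{n,k}$. The matched pairs with $x_j\ne x_{j'}$ give independent uniform signs. With probability $1-o(1)$ there are $(1+o(1))N$ of them in each $\mathcal M_i$. As functions of these signs, $\chi_\sigma$ is $\pm\chi_T$ for some $T$, the polynomial $P$ has degree less than $d$, and $f=\prod_if_i$ with $f_i$ depending only on the $i$th block.

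All Fourier coefficients of $f_i$ are $o(1)$. For the empty set this is the central limit theorem. Every other coefficient is bounded by the influence of one sign, which is $O(N^{-1/2})$. A set $U$ with $|U\oplus T|<d$ coincides with $T$ on some block, so
\[
\sum_{U:\,|U\oplus T|<d}\widehat f(U)^2\le\sum_{i=1}^d\widehat{f_i}(T\cap\mathcal M_i)^2=o(1).
\]
Applying Cauchy--Schwarz within each orbit and then over the orbits gives $\E[f\chi_\sigma P]=o(1)$, uniformly in $\sigma$ and $P$.\qed

\end{document}
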